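\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exmp}{Example}[section]
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\g}{\mathfrak g}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\der}{\partial}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\ox}{\otimes}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\rk}{rk}

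\begin{document}

\title[Completeness of hypergeometric solutions modulo $p$]
{Completeness of hypergeometric solutions\\ of KZ differential equations modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schechtman and Varchenko obtained solutions of the KZ equations modulo $p$ as Taylor coefficients of a polynomial in $k$ auxiliary variables. For any simple Lie algebra and $n$ regular highest weights, we count these solutions asymptotically and prove that they give almost all solutions with values in singular vectors if $k=o(\sqrt n)$. This range is optimal. Replacing Taylor coefficients by integrals over chambers, we obtain every solution modulo every power of $p$, for all $n$ and $k$.
\end{abstract}

\maketitle

{\it Keywords}: KZ differential equations; $p$-hypergeometric solutions; $p$-curvature.

{\it 2020 Mathematics Subject Classification}: 81R12 (11C08, 32G34, 33C70)

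{\small\tableofcontents}

\section{Introduction}

The KZ equations \cite{KZ} are linear differential equations for a function of $z_1,\dots,z_n$ with values in a tensor product of $n$ modules over a Lie algebra. Over $\C$ they are solved by $k$-dimensional hypergeometric integrals \cite{SV1}, and for generic parameters the integrals give all solutions with values in singular vectors. Schechtman and Varchenko \cite[Theorem 2.4 and Section 4]{SV2} carried this construction to characteristic $p$. They replaced the integrand by a polynomial and showed that certain of its Taylor coefficients satisfy the equations modulo $p$. These coefficients are now called the {\it $p$-hypergeometric solutions}. The theorem does not say how many independent solutions it produces, or how many it misses.

For $\sll_2$ and $k=1$, the $p$-hypergeometric solutions were counted by Slinkin and Varchenko \cite{SlV}. Varchenko and Vologodsky \cite{VV} raised the problem of whether they generate all solutions. They proved that they do for $k=1$ and tensor powers of $\C^2$, provided that $p\nmid n$ and at least one of them is nonzero; see \cite{MV} for a difference analog. For $k>1$ and tensor powers of $\C^2$, Varchenko \cite{V4} counted the $p$-hypergeometric solutions under arithmetic conditions on the parameters. Solutions modulo powers of $p$ were constructed in \cite{V3,EV}, and eigenvectors of the $p$-curvature in \cite{TV}. None of these papers proves completeness for $k>1$.

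We prove two completeness theorems for an arbitrary simple Lie algebra. Let $\cS$ be the module of all polynomial solutions modulo $p$ with values in singular vectors of a given weight, and $\cT$ the submodule generated by the $p$-hypergeometric ones. Theorem \ref{main} gives explicit bounds for both ranks. For regular highest weights, fixed $p$ and $k^2\le n$, it says that
\[
\rk\cT=R\,\big(1+O(k^2/n)\big),\qquad \rk\cS=R\,\big(1+O(k^2/n)\big),
\]
where $R$ is an explicit product. The error term cannot be improved: Theorem \ref{sharp} gives $\sll_2$ examples with $\rk\cS\ge\big(1+\frac{k(k-1)}{2n}\big)\rk\cT>0$. The second result, Theorem \ref{all}, supplies the missing solutions. For all $n$, $k$ and all weights, every solution modulo a power of $p$ is a combination of integrals of the same polynomial integrands over chambers, and of their descendants, with coefficients depending only on $z_1^p,\dots,z_n^p$.

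We do not obtain an exact formula for $\rk\cS$. By Theorem \ref{powers}, such a formula would compute the colength of an ideal generated by powers of generic linear forms.

We begin with the case $k=1$, which illustrates both theorems and is an ingredient in the proof of the first.

\subsection{Case of one-dimensional integrals}
Let $0\le A<p$ and $1\le M_1,\dots,M_n\le p$ be integers. Write $\der_s=\der/\der z_s$. Consider the vector of polynomials over $\FF_p$
\[
F(t)=t^A\prod_{s=1}^n(t-z_s)^{M_s}\Big(\frac1{t-z_1},\dots,\frac1{t-z_n}\Big)=\sum_{a\ge1}F^{(a)}(z)\,t^{a-1},
\]
and the operators $D_1,\dots,D_n$ on $\FF_p(z)^n$ given by
\begin{equation}\label{D1}
\begin{aligned}
(D_sI)_r&=z_s\der_sI_r-M_sz_s\frac{I_r-I_s}{z_s-z_r},\qquad r\ne s,\\
(D_sI)_s&=z_s\der_sI_s-(A+M_s)I_s-\sum_{r\ne s}M_r\frac{z_sI_s-z_rI_r}{z_s-z_r}.
\end{aligned}
\end{equation}
The equations $D_sI=0$ are the KZ equations in trigonometric form. Let $\epsilon_1,\dots,\epsilon_n$ be the standard basis. Differentiation gives $D_sF=-\der_t(tF_s)\epsilon_s$, that is,
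\begin{equation}\label{DF}
D_sF^{(a)}=-aF^{(a)}_s\epsilon_s .
\end{equation}
Hence $F^{(p)},F^{(2p)},\dots,F^{(bp)}$ are solutions, where $b=\lfloor(A+M_1+\dots+M_n)/p\rfloor\le n$. The {\it $p$-curvature operators} $\psi_s=D_s^p-D_s$ are linear over $\FF_p(z)$, since $(z_s\der_s)^p=z_s\der_s$. They annihilate every solution.

\begin{thm}\label{one}
If $b\ge1$, then the common kernel of $\psi_1,\dots,\psi_n$ has dimension at most $b$.
\end{thm}

This is a version for arbitrary exponents of \cite[Theorems 1.8 and 1.13]{VV}, where the image of the $p$-curvature was identified. We give a direct proof.

\begin{proof}
Put
\[
G(t)=\sum_{p\nmid a}F^{(a)}\frac{t^a}a,\qquad T(t)=\sum_{l=1}^bF^{(lp)}t^{lp}.
\]
Then $t\der_tG=tF-T$, and $D_sG=-(tF_s-T_s)\epsilon_s$ by \eqref{DF}. Since $F_s(z_r)=0$ for $r\ne s$, the chain rule gives
\begin{equation}\label{DG}
D_s\big(G(z_r)\big)=T_s(z_r)\epsilon_s-\delta_{r,s}T(z_s).
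\end{equation}
The vectors $g\in\FF_p(z^p)^n$ with $\sum_rg_rz_r^{lp}=0$ for $l=1,\dots,b$ form a space of dimension $n-b$. For such $g$ put $X=\sum_rg_rG(z_r)$. Then $D_sX=-g_sT(z_s)$ and $D_s^2X=0$, so $\psi_sX=g_sT(z_s)$. Thus the map $(\psi_1,\dots,\psi_n)$ has rank at least $n-b$, once we know that $T(z_s)\ne0$ for all $s$.

Put $y=t-z_s$. The vector $z_s^{-p}T(z_s)$ is the coefficient of $y^{p-1}$ in $F$. By Lagrange interpolation, the $\FF_p(z)$-span of the coordinates of $F$ contains the polynomials
\[
y^{M_s-1+i}P(y),\quad 0\le i<n,\qquad\text{where}\quad P(y)=(y+z_s)^A\prod_{r\ne s}(y+z_s-z_r)^{M_r-1}.
\]
All coefficients of $P$ up to its degree are nonzero, because the exponents are less than $p$ and the elements $z_s$, $z_s-z_r$ are algebraically independent. The condition $b\ge1$ gives $0\le p-M_s\le\deg P+n-1$. Hence one of these polynomials contains $y^{p-1}$.
\end{proof}

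\subsection{Relation of solutions to integrals over intervals}
Let $A=0$, $M_1=\dots=M_n=1$ and $2\le n<p$. Then $b=0$ and there are no $p$-hypergeometric solutions. Yet by \eqref{DG} the nonzero vectors
\[
\int_{z_s}^{z_{s+1}}F(t)\,dt=\sum_aF^{(a)}\,\frac{z_{s+1}^a-z_s^a}a
\]
are solutions, cf. \cite[Section 2.6]{V2}. For larger exponents these integrals, taken over $\Q$, have denominators divisible by $p$, and the terms with such denominators involve precisely the $p$-hypergeometric solutions. Theorem \ref{all} shows that all solutions come from $p$-integral combinations of integrals of this kind.

\subsection{Exposition of material}
In Section \ref{s2} we estimate the ranks of $\cS$ and $\cT$. In Section \ref{s3} we show that the estimate is sharp and discuss exact values of the rank. In Section \ref{s4}, which uses only the notation of Section \ref{s2}, we construct all solutions modulo $p^N$.

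\section{Number of solutions over $\FF_p$}\label{s2}

\subsection{KZ equations}
Let $\g$ be a simple complex Lie algebra with simple roots $\alpha_i$ and Chevalley root vectors $e_\alpha,f_\alpha$, $\alpha>0$. Normalize the invariant form by $(\alpha,\alpha)=2$ for short roots. Let $p$ be a prime, with $p>2$ in types $B,C,F$ and $p>3$ in type $G$. Then the root vectors are $p$-integral Lie polynomials in the $e_{\alpha_i}$ or in the $f_{\alpha_i}$. Let $\ka$ be a nonzero rational number with numerator and denominator prime to $p$.

Fix $n\ge2$ highest weight modules with integral highest weights $\La_s$ and highest weight vectors $v_s$. Let $V_s$ be the $\Z$-span of the vectors obtained from $v_s$ by repeatedly applying the $f_{\alpha_i}$, and let $V_s[\ga]$ be its part of weight $\La_s-\ga$. We use the same notation for tensor products, and put $V=V_1\ox\dots\ox V_n$. Define
\[
E_{s,r}=\sum_{\alpha>0}\frac{(\alpha,\alpha)}2f_\alpha^{(s)}e_\alpha^{(r)},\qquad
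\Om_{s,r}=\Om^0_{s,r}+E_{s,r}+E_{r,s}\quad(s\ne r).
\]
Here superscripts in parentheses indicate tensor factors, and $\Om^0_{s,r}$ acts on $\bigotimes_iV_i[\ga_i]$ by the integer $(\La_s-\ga_s,\La_r-\ga_r)-(\La_s,\La_r)$. The KZ equations are
\begin{equation}\label{kz}
\der_sI=\frac1\ka\sum_{r\ne s}\frac{\Om_{s,r}}{z_s-z_r}I,\qquad s=1,\dots,n.
\end{equation}
We have subtracted the scalar $(\La_s,\La_r)$ from the Casimir operator. This removes a product of powers of $z_r-z_s$ from the solutions in \cite{SV2} and does not affect ranks. A solution is {\it singular} if it is annihilated by all $e_{\alpha_i}$, hence by all $e_\alpha$.

\subsection{Master polynomial and $p$-hypergeometric solutions}\label{master}
Fix $\beta=\sum_ik_i\alpha_i$ with $k_i\ge0$ and $k=\sum_ik_i\ge1$. Write $\beta=\beta_1+\dots+\beta_k$, where every $\beta_j$ is a simple root. We call $1,\dots,k$ {\it letters}. Let $\Gamma$ be the group of permutations of letters preserving the map $j\mapsto\beta_j$, so $|\Gamma|=\prod_ik_i!$.

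Let $\cW$ be the set of $n$-tuples $w$ of possibly empty words in which every letter occurs exactly once. To a word $j_1\dots j_q$ in place $s$ assign the function and the vector
\[
\frac1{(t_{j_1}-t_{j_2})\cdots(t_{j_{q-1}}-t_{j_q})(t_{j_q}-z_s)},\qquad f_{\beta_{j_1}}\cdots f_{\beta_{j_q}}v_s .
\]
Let $W_w(t,z)$ be the product of these functions and $v_w$ the tensor product of these vectors. The vectors $v_w$ span $V[\beta]$. The {\it weight function} is $W=\sum_wW_wv_w$. For $\sll_2$ it equals
\begin{equation}\label{Wsl2}
W=\sum_{\tau:\{1,\dots,k\}\to\{1,\dots,n\}}\ \prod_{j=1}^k\frac{f^{(\tau(j))}}{t_j-z_{\tau(j)}}\ v_1\ox\dots\ox v_n .
\end{equation}
The {\it master polynomial} is
\begin{equation}\label{Phi}
\Phi=\prod_{i<j}(t_i-t_j)^{M^0_{i,j}}\prod_{j,s}(t_j-z_s)^{M_{j,s}},\qquad
M^0_{i,j}\equiv\frac{(\beta_i,\beta_j)}\ka,\quad M_{j,s}\equiv-\frac{(\beta_j,\La_s)}\ka .
\end{equation}
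In Sections \ref{s2} and \ref{s3} the congruences are modulo $p$ and the exponents are taken in $\{1,\dots,p\}$, except that we put $M_{j,s}=0$ if $f_{\beta_j}v_s=0$. Then $\Phi W$ is a polynomial.

\begin{thm}[{\cite[Theorem 2.4 and Section 4]{SV2}}]
For positive integers $l=(l_1,\dots,l_k)$, the coefficient $I^{(l)}(z)$ of $\prod_jt_j^{l_jp-1}$ in $\Phi W$ is a singular solution of \eqref{kz} modulo $p$.
\end{thm}

Let $\cS$ be the $\FF_p[z^p]$-module of all singular solutions in $V[\beta]\ox\FF_p[z]$, and $\cT$ the submodule generated by the $I^{(l)}$. Recall that solutions independent over $\FF_p(z^p)$ are independent over $\FF_p(z)$, see \cite[Theorem 5.1]{Ka}.

\begin{rem}
In \cite{SV2} the exponents are arbitrary positive integers satisfying \eqref{Phi}, and the Taylor expansion has an arbitrary integer center. The $\FF_p(z^p)$-span of the solutions does not depend on these choices. Indeed, adding $p$ to an exponent multiplies $\sum_lI^{(l)}t^{lp}$ by a nonzero polynomial in $t^p,z^p$, and a change of center is a triangular transformation of the $I^{(l)}$. The restriction $p>2$ in \cite{SV2} is needed only for the scalar factor that we have removed.
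\end{rem}

\subsection{Ranks of $\cS$ and $\cT$}
Put
\[
b_j=\frac1p\sum_{s=1}^nM_{j,s},\qquad R=\frac{b_1\cdots b_k}{\prod_ik_i!}.
\]

\begin{thm}\label{main}
Suppose that $\{1,\dots,n\}$ is partitioned into $m$ blocks, each with at most $h$ elements, so that
\begin{equation}\label{block}
\sum_{s\in B}M_{j,s}\ge p\qquad\text{for every block $B$ and every letter $j$.}
\end{equation}
If $m\ge2hk$, then
\[
\Big(1-\frac{3k^2}m\Big)R\ \le\ \rk\cT\ \le\ \rk\cS\ \le\ \exp\Big(\frac{3h^2k^2}m\Big)R .
\]
\end{thm}

\begin{cor}\label{cor}
Suppose that $f_{\beta_j}v_s\ne0$ for all $j,s$. This holds for Verma modules and for regular highest weights. If $p$ is fixed and $k^2/n\to0$, then $\rk\cT\sim\rk\cS\sim R$, uniformly in $\g$, $\ka$ and the modules. The convergence is uniform in $p$ as well if $\ka>0$ is fixed and the numbers $(\beta_j,\La_s)$ are nonnegative and bounded.
\end{cor}

\begin{proof}
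If $h_0M_{j,s}\ge p$ for all $j,s$, we can use $m=\lfloor n/h_0\rfloor$ blocks of sizes between $h_0$ and $2h_0$. We may always take $h_0=p$. If $\ka=a/a'$ with positive integers $a,a'$, and $0\le(\beta_j,\La_s)\le\mu$, then $aM_{j,s}+a'(\beta_j,\La_s)$ is a positive multiple of $p$. So we may take $h_0=a+a'\mu$.
\end{proof}

\begin{exmp}
Theorem 2.4 of \cite{SV2} concerns the irreducible $\sll_2$-modules $L_{m_1},\dots,L_{m_n}$ with $m_s>0$. Let $M_s$ be the least positive residue of $-m_s/\ka$ modulo $p$. For $k=o(\sqrt n)$, both ranks are asymptotic to $(M_1+\dots+M_n)^k/(p^kk!)$.
\end{exmp}

The rest of this section proves Theorem \ref{main}. Renumber the tensor factors so that the blocks $B_1,\dots,B_m$ are consecutive intervals.

\subsection{Lower bound}
For a map $\si:\{1,\dots,k\}\to\{1,\dots,n\}$ put
\begin{equation}\label{A}
A_j=\sum_{s<\si(j)}M_{j,s}+\sum_{i:\ \si(i)<\si(j)}M^0_{i,j}.
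\end{equation}
Call the letter $j$ {\it marked} if $A_j<l_jp\le A_j+M_{j,\si(j)}$ for some integer $l_j$. This integer is unique. Call $\si$ {\it admissible} if it is injective and all letters are marked, and then write $l(\si)=(l_1,\dots,l_k)$. The group $\Gamma$ acts freely on admissible maps.

\begin{lem}\label{lower}
The solutions $I^{(l(\si))}$, where $\si$ runs through representatives of the $\Gamma$-orbits of admissible maps, are linearly independent over $\FF_p(z)$.
\end{lem}

\begin{proof}
We compare leading terms, following the idea of \cite{V4}. For admissible $\tau$, the vector $\prod_jf_{\beta_j}^{(\tau(j))}v_1\ox\dots\ox v_n$ generates a rank one summand $\bigotimes_sV_s[\ga_s]$ of $V[\beta]$. The corresponding coordinate of $W$ is $\sum_{\tau'}\prod_j(t_j-z_{\tau'(j)})^{-1}$, where $\tau'$ runs through the orbit of $\tau$. Form the square matrix whose $(\si,\tau)$ entry is this coordinate of $I^{(l(\si))}$.

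Give $z_s$ degree $s$. When working with row $\si$, give $t_j$ degree $\si(j)$. Up to sign and a monomial in $z$, the top degree part of $\Phi$ is
\[
\prod_jt_j^{A_j}(t_j-z_{\si(j)})^{M_{j,\si(j)}}.
\]
The term of $\Phi W$ indexed by $\tau'$ has degree $\deg\Phi-\sum_j\max(\si(j),\tau'(j))$. Therefore all entries of row $\si$ have degree at most $d_\si=\deg\Phi-\sum_jl_jp\,\si(j)$, and only the terms with $\tau'(j)\le\si(j)$ for all $j$ contribute in degree $d_\si$. For such a term, either $\tau'=\si$ or $\sum_j\tau(j)<\sum_j\si(j)$. Hence the matrix obtained by keeping the part of degree $d_\si$ in every row $\si$ is triangular. Its diagonal entries are monomials multiplied by
\[
\pm\prod_j\binom{M_{j,\si(j)}-1}{l_jp-1-A_j},
\]
which is nonzero modulo $p$. So the determinant of the original matrix is nonzero.
\end{proof}

\subsection{Upper bound}
Put $V_B=\bigotimes_{s\in B}V_s$. A {\it distribution} is a decomposition $\beta=\ga_1+\dots+\ga_m$ into nonnegative integer combinations of simple roots. We have
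\begin{equation}\label{dec}
V[\beta]=\bigoplus_\ga V_{B_1}[\ga_1]\ox\dots\ox V_{B_m}[\ga_m].
\end{equation}
Place the letters in the blocks according to $\ga$. If $\ga_a$ is a simple root, then $B_a$ contains one letter, and we let $d_a(\ga)$ be the number of positions in $B_a$ at which this letter is marked. By \eqref{A}, this number depends only on $a$ and $\ga$. If $\ga_a$ is not a simple root, let $d_a(\ga)=\rk V_{B_a}[\ga_a]$.

\begin{lem}\label{upper}
Under condition \eqref{block} we have $\rk\cS\le\sum_\ga\prod_{a=1}^md_a(\ga)$.
\end{lem}

\begin{proof}
We pass to the trigonometric form of the equations, cf. \cite{EFK}. A singular solution satisfies $\sum_{r=1}^nE_{s,r}I=0$. Hence it is annihilated by the operators
\begin{equation}\label{trig}
D_s=z_s\der_s+\frac1\ka E_{s,s}-\frac1\ka\sum_{r\ne s}\frac{z_s(\Om^0_{s,r}+E_{r,s})+z_rE_{s,r}}{z_s-z_r}.
\end{equation}
So $\rk\cS$ is at most the dimension of the common kernel of the linear operators $\psi_s=D_s^p-D_s$ on $V[\beta]\ox\FF_p(z)$.

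Substitute $z_s=\delta^{-a}x_s$ for $s\in B_a$, where $\delta$ is a new variable. The coefficients of $D_s$ are regular at $\delta=0$. Hence so are the matrices $\psi_s$, and their values at $\delta=0$ are the $p$-curvature operators of the limits of the $D_s$. The dimension of the common kernel can only increase under this specialization.

The $r$-th fraction in \eqref{trig} tends to $\Om^0_{s,r}+E_{r,s}$ if $r$ is in an earlier block than $s$, and to $-E_{s,r}$ if $r$ is in a later block. In both cases the operator $E$ moves a positive root from a later block to an earlier one, and so decreases $\sum_aa\,\mathrm{height}(\ga_a)$. Thus the limit operators are triangular with respect to \eqref{dec}. The dimension of the common kernel is at most the sum of the corresponding dimensions for the diagonal parts.

Fix $\ga$ and $s\in B_a$. Put $\ga'=\ga_1+\dots+\ga_{a-1}$, and let $\La'$ be the sum of the highest weights in the earlier blocks. The diagonal part of the limit of $D_s$ is the operator \eqref{trig} for the block $B_a$ alone, plus the operator that acts by
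\begin{equation}\label{shift}
\frac{(\La_s,\ga')}\ka+\frac{(\nu,\La'-\ga')}\ka
\end{equation}
when the $s$-th factor lies in $V_s[\nu]$. It involves only the factor $V_{B_a}[\ga_a]$ and the variables of that block. So the common kernel for the diagonal part is a tensor product over the blocks, and it suffices to bound the dimension of the $a$-th factor by $d_a(\ga)$.

There is something to prove only if $\ga_a=\beta_j$ for some $j$. In that case $V_{B_a}[\ga_a]$ has a basis of vectors $\epsilon_s$, obtained by applying $f_{\beta_j}$ in the factors $s\in B_a$ with $M_s:=M_{j,s}>0$. The remaining factors have $(\beta_j,\La_s)=0$ and contribute nothing. Modulo $p$ we have
\[
\ka^{-1}E_{s,r}\epsilon_r=-M_r\epsilon_s,\qquad \ka^{-1}\Om^0_{s,r}\epsilon_s=M_r\epsilon_s .
\]
The first term of \eqref{shift} is a constant in $\FF_p$ and does not change $\psi_s$. After dropping it we obtain the operators \eqref{D1}, where $A\in\{0,\dots,p-1\}$ is the residue of $-(\beta_j,\La'-\ga')/\ka$. This is also the residue of the number \eqref{A} when $j$ occupies the first position of $B_a$. Hence
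\[
d_a(\ga)=\Big\lfloor\frac1p\Big(A+\sum_{s\in B_a}M_s\Big)\Big\rfloor .
\]
This number is positive by \eqref{block}, and Theorem \ref{one} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
It remains to count. Condition \eqref{block} gives $b_j\ge m$ for all $j$.

\begin{lem}\label{count}
Let $J$ be a set of letters, and fix $\si(i)$ for $i\notin J$. Let $Q$ be the number of ways to choose the values $\si(j)$, $j\in J$, distinct from each other and from the fixed values, so that all letters of $J$ are marked. Then $Q\le\prod_{j\in J}(b_j+k)$. If $J=\{1,\dots,k\}$, then $Q\ge(1-3k^2/m)\,b_1\cdots b_k$.
\end{lem}

\begin{proof}
For the induction, allow the second sum in \eqref{A} to be replaced by any integer shift depending only on $j$ and on the relative order of the values of $\si$. For $J'\subset J$, let $Q(J,J')$ be the sum, over all choices of distinct values as above, of the product of the following weights. A letter $j\in J'$ has weight $1$ if it is marked and $0$ otherwise. A letter $j\in J\setminus J'$ has weight $M_{j,\si(j)}/p$.

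Let $j\in J'$. Fix the positions of the other letters and one of the at most $k$ gaps between them. The number of positions in this gap at which $j$ is marked differs by less than $1$ from the sum of $M_{j,s}/p$ over the gap. Hence
\[
|Q(J,J')-Q(J,J'\setminus j)|\le k\,\max Q(J\setminus j,J'\setminus j),
\]
where on the right the letter $j$ is deleted and the maximum is over all systems of shifts. Since $Q(J,\emptyset)\le\prod_{j\in J}b_j$, induction on $|J'|$ gives
\[
|Q(J,J')-Q(J,\emptyset)|\le\prod_{j\in J'}(b_j+k)\prod_{j\in J\setminus J'}b_j-\prod_{j\in J}b_j .
\]
The first claim follows by taking $J'=J$. For the second we may assume that $x=k^2/m\le1$. All weights are at most $1$, so $Q(J,\emptyset)\ge\prod_j(b_j-k)\ge(1-x)\prod_jb_j$. Therefore $Q/\prod_jb_j\ge(1-x)-(\exp(x)-1)\ge1-3x$.
\end{proof}

Lemmas \ref{lower} and \ref{count} give the lower bound of Theorem \ref{main}.

For the upper bound, note that distributions are the $\Gamma$-orbits of maps from letters to blocks. Multiplying the inequality of Lemma \ref{upper} by $|\Gamma|$, we obtain a sum over all such maps, in which the factor $d_a(\ga)$ is multiplied by the order of the subgroup $\Gamma_a\subset\Gamma$ permuting the letters sent to $B_a$. Suppose that there are $q\ge2$ such letters. The group $\Gamma_a$ acts freely on the tuples of words in these letters and preserves the associated vectors, which span $V_{B_a}[\ga_a]$. Hence
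\[
|\Gamma_a|\,d_a(\ga)\le h(h+1)\cdots(h+q-1)\le q!\,h^q .
\]

Call a letter {\it crowded} if it shares its block with another letter. Suppose that there are $c$ crowded letters, and fix them and their blocks. By Lemma \ref{count}, the sum over the placements of the other letters is at most $b_1\cdots b_k\exp(k^2/m)\,m^{-c}$. There are at most $k^c/c!$ sets of $c$ letters. For each of them, the sum of the products of the factors $q!\,h^q$ over all crowded placements is $c!$ times the coefficient of $y^c$ in $\big(1+\sum_{q\ge2}(hy)^q\big)^m$. Summing over $c$ and using $hk/m\le1/2$, we get
\[
\rk\cS\le R\exp\Big(\frac{k^2}m\Big)\Big(1+\sum_{q\ge2}\Big(\frac{hk}m\Big)^q\Big)^m\le R\exp\Big(\frac{k^2+2h^2k^2}m\Big).
\]
This gives the upper bound. \qed

\section{Solutions that are not $p$-hypergeometric}\label{s3}

\subsection{Sharpness of Theorem \ref{main}}

\begin{thm}\label{sharp}
Let $\g=\sll_2$, $\ka=2$, $V=L_3^{\ox n}$, $p\ge5$, $k\ge2$ and $n\ge40k$. Then
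\[
\rk\cS\ \ge\ \Big(1+\frac{k(k-1)}{2n}\Big)\rk\cT\ >\ 0 .
\]
\end{thm}

Together with Corollary \ref{cor}, this shows that in this family $\rk\cS/\rk\cT\to1$ if and only if $k^2/n\to0$.

\begin{proof}
Here $M^0_{i,j}=1$ and $M_{j,s}=M=(p-3)/2$. Put $b=\lfloor(nM+k-1)/p\rfloor$, so that $k\le b\le n$. The polynomial $\Phi W$ is skew-symmetric in $t$. Hence $\cT$ is generated by the $I^{(l)}$ with $1\le l_1<\dots<l_k\le b$. Every such $l$ equals $l(\si)$ for the increasing admissible map $\si(j)=\lceil(l_jp-j+1)/M\rceil$. By Lemma \ref{lower}, $\rk\cT=\binom bk$.

We construct further solutions. Choose two letters $i,i+1$ and an index $s$, and put $x=t_i-z_s$, $y=t_{i+1}-z_s$. Define a functional $\lambda$ on polynomials in $x,y$ by
\[
\lambda(x^{a-1}y^{p-a-1})=1/a,\qquad 1\le a<p,
\]
and by zero on all other monomials. For $G_1,G_2$ homogeneous of degree $p-1$, a check on monomials gives
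\begin{equation}\label{stokes}
\lambda(\der_xG_2-\der_yG_1)=G_1(1,1)+G_2(1,1)-G_1(1,0)-G_2(0,1).
\end{equation}
Apply $\lambda$ to $\Phi W$ and take the coefficient of a power $t_j^{l_jp-1}$ of each of the other variables. We claim that the result is a singular solution.

Use $x,y$, the other $t_j$, and $z$ as coordinates. By \cite[Theorem 2.2 and Corollary 2.3]{SV2}, the form $\Phi W\,dt$ satisfies \eqref{kz} and is annihilated by $e$ up to fiberwise differentials $d\xi$. Each $(k-1)$-form $\xi$ is a component, with respect to the $dz_r$, of the product of $\Phi$ and a logarithmic form. Thus $\xi$ is polynomial, and it restricts to zero on the hyperplanes $x=0$, $y=0$, $x=y$. Our functional annihilates derivatives in the other $t_j$, and it annihilates the rest of $d\xi$ by \eqref{stokes}. This proves the claim.

Now let $\si$ be a nondecreasing map whose only repeated value is $\si(i)=\si(i+1)=s$, and suppose that the other $k-2$ letters are marked. Their integers $l_j$ determine a solution of the kind just constructed. Add to the matrix in the proof of Lemma \ref{lower} a row for this solution and a column for $\si$. The functional $\lambda$ is homogeneous for the grading used there. By \eqref{Wsl2}, the matrix of top degree parts is again triangular. Up to a nonzero factor, the new diagonal entry is
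\[
\lambda\Big((1+x)^A(1+y)^A(x-y)(xy)^{M-1}\Big),\qquad A=(s-1)M+i-1 .
\]
Only the quadratic part $\binom A2(x^2+y^2)+A^2xy$ of the first two factors contributes. Since $M\equiv-3/2$, the value is
\[
\binom A2\Big(\frac23-2-2+\frac23\Big)+A^2(2+2)=\frac43A(2A+1).
\]
Hence $\rk\cS-\rk\cT$ is at least the number of such maps $\si$ with $p\nmid A(2A+1)$.

To count them, choose $1\le l_1<\dots<l_{k-2}\le b$ and put
\[
P_j=\lceil(l_jp-j+1)/M\rceil,\qquad Q_j=\lceil(l_jp-j-1)/M\rceil,\qquad P_0=0,\quad Q_{k-1}=n+1 .
\]
For $1\le i\le k-1$ and $P_{i-1}<s<Q_i$, the map $\si=(P_1,\dots,P_{i-1},s,s,Q_i,\dots,Q_{k-2})$ has its $k-2$ single letters marked. Since $P_j-Q_j\le2$, these $k-1$ intervals contain at least $n-3k$ values of $s$ in total. In each interval the condition on $A$ excludes two residue classes modulo $p$. So at least $\frac35(n-3k)-2k\ge n/2$ pairs $(i,s)$ remain. Different triples $(l,i,s)$ give different maps. Therefore
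\[
\rk\cS-\rk\cT\ge\frac n2\binom b{k-2}\ge\frac n2\cdot\frac{k(k-1)}{b^2}\binom bk\ge\frac{k(k-1)}{2n}\rk\cT.\qedhere
\]
\end{proof}

\subsection{Relation of solutions to powers of linear forms}
Ideals generated by powers of generic linear forms are dual to interpolation problems with multiple points \cite{EI}. We know of no general formula for their colength; see \cite{BL} for recent special cases.

\begin{thm}\label{powers}
Let $p>3$, $0<d<q$ and $1\le a_1,\dots,a_q\le p$. Let $\xi_1,\dots,\xi_q$ be generic linear forms in $q-d$ variables in characteristic $p$. The colength of the ideal $(\xi_1^{a_1},\dots,\xi_q^{a_q})$ is an explicit integer linear combination of ranks $\rk\cS$ of KZ equations of type $A$ with $\ka=2$.
\end{thm}

\begin{proof}
Let $T_1,\dots,T_k$ be three-element subsets of $\{1,\dots,n\}$, with repetitions allowed. Take $\g=\sll_{2k}$, $\beta_j=\alpha_{2j-1}$, and the irreducible modules with $(\beta_j,\La_s)=1$ for $s\in T_j$ and all other $(\alpha_i,\La_s)$ equal to zero. The roots $\beta_j$ are orthogonal. So the KZ connection $\nabla$ on singular vectors is a tensor product of $k$ connections of rank two, the $j$-th being the $\sll_2$ connection for $L_1^{\ox3}$ at the points of $T_j$. (For $k=0$ the product has rank one.)

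By \cite[Theorem 1.13]{VV}, the $p$-curvature operators $\nabla_s^p$, $s\in T_j$, of the $j$-th factor are nonzero and have square zero. Translation invariance and homogeneity give $\sum_s\nabla_s^p=\sum_sz_s^p\nabla_s^p=0$. Hence on this factor $\nabla_s^p=(\der_s\rho_j)^pX_j$, where $X_j$ is a nonzero nilpotent operator and $\rho_j=(z_w-z_u)/(z_v-z_u)$ for $T_j=\{u,v,w\}$. By Cartier's theorem \cite[Theorem 5.1]{Ka}, $\rk\cS$ is the dimension of the common kernel of the $p$-curvature operators. Since truncated polynomial algebras are self-dual, this is the dimension of
\begin{equation}\label{alg}
\FF_p(z)[X_1,\dots,X_k]\Big/\Big(X_1^{c_1},\dots,X_k^{c_k},\ \sum_j(\der_s\rho_j)^pX_j,\ s=1,\dots,n\Big)
\end{equation}
with all $c_j=2$.

Repeating a triple replaces the Jordan block $J_2$ by its tensor power. We have $J_2\ox J_c\cong J_{c+1}\oplus J_{c-1}$ for $c<p$. Thus for any triples and any $c_j\le p$, the dimension of \eqref{alg} is an explicit integer combination of ranks $\rk\cS$.

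Now name the variables $z_s$ as $o,o',x_i,y_{j,i}$, where $1\le i\le d$ and $1\le j\le q$, and put $y_{j,0}=o$. Take the triples with ratios
\[
\mu_{j,i}=\frac{y_{j,i}-y_{j,i-1}}{x_i-y_{j,i-1}},\qquad \rho_j=\frac{y_{j,d}-o}{o'-o},
\]
and give their generators $X_{j,i}$ and $X_j$ the exponent $a_j$. The functions $o$, $o'$, $\bar x_i=(x_i-o)/(o'-o)$, $\mu_{j,i}$ are birational coordinates, so we may use their partial derivatives in \eqref{alg}. We have $\rho_j=\sum_i\theta_{j,i}\bar x_i$, where the elements $\theta_{j,i}=\mu_{j,i}\prod_{i'>i}(1-\mu_{j,i'})$ are algebraically independent. The relation given by $\der/\der\mu_{j,i}$ expresses $X_{j,i}$ as a multiple of $X_j$. What remains is the quotient by the powers $X_j^{a_j}$ and the $d$ generic linear forms $\sum_j\theta_{j,i}^pX_j$. Its dimension is the required colength.
\end{proof}

\section{All solutions modulo $p^N$}\label{s4}

Fix $N\ge1$. In this section $n$, $k$ and the modules $V_s$ are arbitrary, and solutions need not be singular. The exponents of $\Phi$ are any positive integers satisfying \eqref{Phi} modulo $p^N$.

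\subsection{Identities for logarithmic forms}
For a set $S$ of letters, define $\cW_S$ and $\Phi_S$ as in Section \ref{master}, using only the letters of $S$. Let $U_S$ be the free $\Z$-module with basis $\cW_S$. Its rank is $n(n+1)\cdots(n+|S|-1)$. For $j\notin S$, let $f_j:U_S\to U_{S\cup j}$ send $w$ to the sum of the $n$ tuples obtained by prefixing $j$ to one of the words. Put $U=U_{\{1,\dots,k\}}$, and let $\pi:U\to V[\beta]$ be the surjection $w\mapsto v_w$.

Let $\eta_w$ be the exterior product of the logarithmic differentials, in $t$ and $z$, of the linear factors in the denominator of $W_w$. Choose its sign so that $\eta_w=W_w\,dt$ for fixed $z$. Put $\eta_S=\sum_{w\in\cW_S}\eta_w\,w$. We use the following form of the results of \cite[Sections 6 and 7]{SV1}, see also \cite[Sections 3--5]{FMTV}.

\begin{thm}[\cite{SV1}]\label{SV}
For fixed distinct $z_s$, the forms $\eta_w$, $w\in\cW_S$, are a basis of the logarithmic forms of top degree for the arrangement of hyperplanes $t_i=t_j$, $t_j=z_s$. There are operators $\omega_{r,s}=\omega_{s,r}$ on every $U_S$, whose entries are integer linear forms in the exponents, with the following properties.
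\begin{enumerate}
\item[(i)] They commute with the maps $f_j$.
\item[(ii)] $d(\Phi_S\eta_S)=\sum_{r<s}d\log(z_r-z_s)\wedge\omega_{r,s}\Phi_S\eta_S$.
\item[(iii)] If the exponents are replaced by the rational numbers in \eqref{Phi}, then $\pi\omega_{r,s}=\ka^{-1}\Om_{r,s}\pi$.
\end{enumerate}
\end{thm}

Here $U_S$ is a weight space of a tensor product of Verma modules over a Kac--Moody algebra without Serre relations, with one simple root for every letter. The $\omega_{r,s}$ are its shifted Casimir operators. Their entries are integral because the forms $d\log(z_r-z_s)\wedge\eta_w$ are part of a $\Z$-basis of the Orlik--Solomon algebra of the braid arrangement in $t,z$.

Put $\nabla_s=\der_s-\sum_{r\ne s}\omega_{s,r}/(z_s-z_r)$, using our positive integer exponents. By (iii), the map $\pi$ takes the equations $\nabla_sY=0$ to equations \eqref{kz} modulo $p^N$.

\subsection{Integrals over chambers}
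A {\it cell} is an $n$-tuple of words $\Delta=(w_0;w_1,\dots,w_{n-1})$ containing every letter once. Let $S$ be the set of letters not in $w_0$. For real $z_1<\dots<z_n$, let $\Delta(z)\subset\R^S$ be the chamber in which the variables listed in $w_s$ lie between $z_s$ and $z_{s+1}$ in the listed order. If $w_0=j_1\dots j_q$, put
\[
Y_\Delta(z)=f_{j_1}\cdots f_{j_q}\int_{\Delta(z)}\Phi_S\eta_S\ \in\ U\ox\Q[z].
\]
The integrand is a polynomial and the chamber is a product of simplices. So $Y_\Delta$ is an explicit weighted sum of Taylor coefficients of the integrand.

Let $\cO\subset\Q(z)$ be the localization of $\Z[z]$ at the prime ideal $(p)$. A {\it chain} is a collection $c=(c_\Delta)$ of elements of $\Q(y_1,\dots,y_n)$. Put
\[
Y_c(z)=\sum_\Delta c_\Delta(z_1^p,\dots,z_n^p)\,Y_\Delta(z).
\]
Call $c$ {\it integral} if $Y_c\in U\ox\cO$, and then let $I_c\in V[\beta]\ox\cO/p^N$ be the reduction of $\pi Y_c$. Put $\delta_s=p\,\der/\der y_s$. By \eqref{nabla} below, $\delta_s$ preserves integral chains. Call an integral chain a {\it cycle} if $I_{\delta_sc}=0$ for all $s$.

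\begin{thm}\label{all}
The solutions of \eqref{kz} in $V[\beta]\ox\cO/p^N$ are exactly the vectors $I_c$, where $c$ is a cycle. For a polynomial solution, $c$ can be chosen with poles only on the hyperplanes $y_r=y_s$.
\end{thm}

\begin{rem}
For $N=1$ the maps $c\mapsto I_{\delta_sc}$ are linear over $\Z[y]_{(p)}$. Thus the cycles are cut out by linear algebraic conditions on $n(n+1)\cdots(n+k-1)$ unknowns, a number independent of $p$. The theorem does not list a basis of cycles.
\end{rem}

Integral chains that are not cycles also give solutions, in a larger ring. Let $\mathcal R$ be the ring of divided power polynomials in $u_1,\dots,u_n$ over $\cO/p^N$, with $\der_su_r^{[i]}=\delta_{r,s}z_s^{p-1}u_r^{[i-1]}$. The variable $u_s$ plays the role of $z_s^p/p$.

\begin{cor}\label{fund}
For every integral chain $c$, the finite sum
\[
\sum_{\nu\in\Z_{\ge0}^n}(-1)^{|\nu|}u^{[\nu]}I_{\delta^\nu c}
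\]
satisfies \eqref{kz}. These solutions include a basis of the $\mathcal R$-module $V[\beta]\ox\mathcal R$.
\end{cor}

\subsection{Proof of Theorem \ref{all}}
The proof has two steps. The first is that the equations with positive integer exponents have a full set of polynomial solutions over $\Q$. For representations of the symmetric group, such solutions were constructed by residues in \cite{FV}.

\begin{lem}\label{Y}
The square matrix $Y$ with columns $Y_\Delta$ satisfies $\nabla_sY=0$ for all $s$. Its determinant is a nonzero constant times a product of powers of the differences $z_r-z_s$.
\end{lem}

\begin{proof}
The polynomial form $\Phi_S\eta_S$ restricts to zero on the hyperplanes $t_i=t_j$ and $t_j=z_s$. So Theorem \ref{SV} and Stokes' theorem give $\nabla_sY_\Delta=0$. By Liouville's formula, it remains to show that the columns span $U\ox\R$ at a real point $z_1<\dots<z_n$. We prove this for every set $S$ of letters by induction on $q=|S|$. The case $q=0$ is trivial.

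For an essential real arrangement with positive exponents, no nonzero combination of bounded chambers has zero integral against all products of the master function and a logarithmic form of top degree. This follows from the determinant formula of Varchenko and Douai--Terao \cite{V1,DT}. Hence the $(n-1)n\cdots(n+q-2)$ columns with empty $w_0$ are independent. They are homogeneous of degree $\deg\Phi_S$. Since $\sum_sz_s\nabla_sY_\Delta=0$, they are eigenvectors of $\sum_{r<s}\omega_{r,s}$ with eigenvalue $\deg\Phi_S$.

By Theorem \ref{SV}(i), the other columns are eigenvectors with the smaller eigenvalues $\deg\Phi_{S'}$, $S'\subsetneq S$. By induction they span $\sum_jf_jU_{S\setminus j}\ox\R$. The vectors $f_jw$ are independent, as one sees from their terms with the longest first word. So this space has dimension $q\cdot n(n+1)\cdots(n+q-2)$. The two dimensions add up to $\rk U_S$.
\end{proof}

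Lemma \ref{Y} gives
\begin{equation}\label{nabla}
\nabla_sY_c=z_s^{p-1}Y_{\delta_sc}.
\end{equation}
The operators $\nabla_s$ preserve $\cL=U\ox\cO$, and $z_s$ is a unit of $\cO$. Hence $\delta_s$ preserves integral chains, and $I_c$ is a solution if and only if $c$ is a cycle.

The second step is a form of Frobenius descent, cf. \cite[Section 5]{Ka} and \cite{Sh}. We have $\Q(z)=\bigoplus_{0\le\nu_s<p}z^\nu\Q(z^p)$. Let $\Pi$ be the projection onto $\Q(z^p)$, and put
\[
P(x)=Y\,\Pi(Y^{-1}x),\qquad x\in U\ox\Q(z).
\]
By construction, $P(x)=Y_c$ for a chain $c$. Let $\cL'$ be the kernel of the surjection $\cL\to V[\beta]\ox\cO/p^N$. It contains $p^N\cL$ and is preserved by the $\nabla_s$.

\begin{lem}\label{proj}
We have $P(\cL)\subset\cL$. If $x\in\cL$ and $\nabla_sx\in\cL'$ for all $s$, then $P(x)-x\in\cL'$.
\end{lem}

\begin{proof}
Choose a primitive polynomial $g\in\Z[z^p]$ such that $gY^{-1}x$ is a polynomial over $\Q$. The element $g^{p^N}$ is a unit of $\cO$, commutes with $P$, and has derivatives divisible by $p^N$. Replacing $x$ by $g^{p^N}x$, we may assume that $Y^{-1}x$ is a polynomial.

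Put $a_i=p^{-1}\sum_{\zeta^p=1}(\zeta-1)^i\in\Z$, so that $a_0=1$. The projection $\Pi$ is the average over all substitutions $z_s\mapsto\zeta_sz_s$ with $\zeta_s^p=1$. Taylor's formula and the identity $Y\der_sY^{-1}=\nabla_s$ give the finite sum
\begin{equation}\label{P}
P(x)=\sum_\nu\Big(\prod_s\frac{a_{\nu_s}}{\nu_s!}\Big)z^\nu\,\nabla_1^{\nu_1}\cdots\nabla_n^{\nu_n}x .
\end{equation}
For $i\ge1$ the $p$-adic valuations satisfy
\[
v_p(a_i)\ge\frac i{p-1}-1>v_p(i!)-1 .
\]
Hence $a_i/i!$ is $p$-integral; this is a form of Fleck's classical congruence. Both claims now follow from \eqref{P}, whose term with $\nu=0$ is $x$.
\end{proof}

Let $I$ be a solution modulo $p^N$, and lift it to $x\in\cL$. Then $\nabla_sx\in\cL'$ for all $s$. By Lemma \ref{proj}, $P(x)=Y_c$ for an integral chain $c$ with $I_c=I$. By \eqref{nabla}, $c$ is a cycle. If $I$ is polynomial, choose $x$ polynomial. By Lemma \ref{Y}, a power of $\prod_{r<s}(z_r^p-z_s^p)$ clears the denominators of $Y^{-1}x$, and hence those of $\Pi(Y^{-1}x)$. This proves Theorem \ref{all}. \qed

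\begin{proof}[Proof of Corollary \ref{fund}]
The derivations $\der/\der y_s$ preserve $\Z[y]_{(p)}$. So $\delta^\nu c$ tends to zero $p$-adically and the sum is finite. It is a solution by \eqref{nabla}. Every $x\in\cL$ equals $\sum_{0\le\nu_s<p}z^\nu P(z^{-\nu}x)$. By Lemma \ref{proj}, the vectors $I_c$ therefore span the free module $V[\beta]\ox\cO/p^N$. Since $\cO/p^N$ is local, they include a basis. The corresponding solutions form a basis over $\mathcal R$, because the elements $u^{[\nu]}$, $\nu\ne0$, are nilpotent.
\end{proof}

\end{document}
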